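# The affinely invariant distance correlation for elliptical distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dueck, Edelmann, Gneiting and Richards (*Bernoulli* **20** (2014) 2305–2330) expressed the affinely invariant distance covariance of a multivariate normal vector as a zonal polynomial series. We remove the assumption of normality, and obtain an exact formula for every elliptical distribution and every exponent $0<\alpha<2$, assuming only a moment of order $\alpha$. We also obtain a formula for the standard distance covariance with an arbitrary scatter matrix. For $\alpha=1$ and every elliptical distribution, we prove that the squared affinely invariant distance correlation is a strictly increasing convex function of the squared canonical correlations, and we bound it on both sides in terms of the RV coefficient. For normal scale mixtures we find the best dimension-free lower bound, which is approached by the bivariate normal distribution.

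## 1. Introduction

The distance covariance of Székely, Rizzo and Bakirov [12] measures dependence between random vectors $X\in\mathbb R^p$ and $Y\in\mathbb R^q$. Write $\varphi$ for characteristic functions. For $0<\alpha<2$ it is defined by
$$
\mathcal V_\alpha^2(X,Y)=\frac1{c_{p,\alpha}c_{q,\alpha}}\int_{\mathbb R^{p+q}}\frac{|\varphi_{X,Y}(s,t)-\varphi_X(s)\varphi_Y(t)|^2}{|s|^{p+\alpha}|t|^{q+\alpha}}\,ds\,dt,\tag{1.1}
$$
where $c_{p,\alpha}=\int_{\mathbb R^p}(1-\cos s_1)|s|^{-p-\alpha}ds$. We omit the subscript when $\alpha=1$.

Suppose that $(X,Y)$ is *elliptical*, that is,
$$
\binom XY=\mu+\Sigma^{1/2}S,\qquad \Sigma=\begin{pmatrix}\Sigma_X&\Sigma_{XY}\\ \Sigma_{YX}&\Sigma_Y\end{pmatrix},
$$
where the law of $S\in\mathbb R^{p+q}$ is orthogonally invariant. Throughout, $0<\mathbb E|S|^\alpha<\infty$, the matrix $\Sigma$ is positive semidefinite, and $\Sigma_X,\Sigma_Y$ are positive definite. No density is assumed. We call $(X,Y)$ a *normal scale mixture* if $S=\sqrt W N$, with $N$ standard normal and $W>0$ independent of $N$. Examples are the multivariate $t$, Laplace and elliptical stable laws.

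The affinely invariant distance covariance and correlation are given by
$$
\widetilde{\mathcal V}_\alpha(X,Y)=\mathcal V_\alpha(\Sigma_X^{-1/2}X,\Sigma_Y^{-1/2}Y),\qquad
\widetilde{\mathcal R}_\alpha^2=\frac{\widetilde{\mathcal V}_\alpha^2(X,Y)}{\widetilde{\mathcal V}_\alpha(X,X)\widetilde{\mathcal V}_\alpha(Y,Y)}.
$$
When second moments exist, we may scale $S$ so that $\Sigma$ is the covariance matrix, and we recover the definitions of Dueck *et al.* [1]. The correlation does not depend on this scaling. Put
$$
\Lambda=\Sigma_Y^{-1/2}\Sigma_{YX}\Sigma_X^{-1}\Sigma_{XY}\Sigma_Y^{-1/2},\qquad \mathrm{RV}=\frac{\operatorname{tr}\Lambda}{\sqrt{pq}}.\tag{1.2}
$$
The $\min(p,q)$ largest eigenvalues of $\Lambda$ are the squared canonical correlations, and $\mathrm{RV}$ is Escoufier's coefficient [4] for the standardized vectors.

Few population values are known. Székely *et al.* [12, Theorem 7] treated the bivariate normal distribution, and proved that $\sqrt{c_*}\,|\rho|\le\widetilde{\mathcal R}\le|\rho|$, where
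$$
c_*=\frac1{4(1+\pi/3-\sqrt3)}=0.793281\ldots
$$
The main theorem of [1] evaluates $\widetilde{\mathcal V}$ for multivariate normal vectors. Dueck, Edelmann and Richards [2] treated Lancaster distributions, for which an explicit orthogonal expansion of the joint density is needed. The spherical bivariate $t$ distribution is studied numerically in [11], and high-dimensional approximations by the RV coefficient appear in [5, 13]. Without a structural assumption, a Pearson correlation in $(-1,1)$ is compatible with every distance correlation in $(0,1)$ [3].

Section 2 reduces the calculation to a problem in the plane. In Section 3 we prove the exact formula for all elliptical distributions, recover the theorem of [1], and treat the standard distance covariance. In Section 4 we prove monotonicity, convexity and two-sided bounds for all elliptical distributions, and deduce limit theorems. In Section 5 we prove that
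$$
\widetilde{\mathcal R}^2\ge c_*\,\mathrm{RV}
$$
for every normal scale mixture and all $p,q$. Section 6 states what remains open.

## 2. Reduction to the plane

We use two known identities. Let $(X_i,Y_i)$ be independent copies of $(X,Y)$. For an even function $h$, write
$$
\Delta_Xh=h(X_1-X_2)-h(X_2-X_3)+h(X_3-X_4)-h(X_4-X_1).
$$
If $X$ and $Y$ have moments of order $\alpha$, then
$$
\mathcal V_\alpha^2(X,Y)=\tfrac14\mathbb E\big[\Delta_X|\cdot|^\alpha\;\Delta_Y|\cdot|^\alpha\big],\tag{2.1}
$$
and both factors are square integrable (Janson [7]).

Next, let $\theta$ and $\phi$ be independent and uniform on the unit spheres of $\mathbb R^p$ and $\mathbb R^q$, and set
$$
m_p=\mathbb E|\theta_1|^\alpha=\frac{\Gamma(\frac{\alpha+1}2)\Gamma(\frac p2)}{\sqrt\pi\,\Gamma(\frac{p+\alpha}2)}.
$$
Polar coordinates in (1.1) give
$$
\mathcal V_\alpha^2(X,Y)=\frac1{m_pm_q}\mathbb E_{\theta,\phi}\mathcal V_\alpha^2(\theta'X,\phi'Y).\tag{2.2}
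$$
For $\alpha=1$, this is Lemma 4.2 of Huang and Huo [6].

Let $Z=S_1+\mathrm iS_2$, a rotation invariant complex random variable, and let $Z_1,Z_2,\ldots$ be independent copies of it. Define the even function $F$ on $[-1,1]$ by
$$
F(\cos\omega)=\mathcal V_\alpha^2\big(\operatorname{Re}Z,\operatorname{Re}(e^{-\mathrm i\omega}Z)\big).
$$
Any two linear forms in $S$ are distributed, up to scale, as such a pair. With $L=\Sigma_X^{-1/2}\Sigma_{XY}\Sigma_Y^{-1/2}$, so that $L'L=\Lambda$, it follows that
$$
\widetilde{\mathcal V}_\alpha^2(X,Y)=\frac{\mathbb EF(\theta'L\phi)}{m_pm_q},\qquad \widetilde{\mathcal V}_\alpha^2(X,X)=\frac{\mathbb EF(\theta_1)}{m_p^2}.\tag{2.3}
$$

## 3. The affinely invariant distance correlation for elliptical populations

We need only the zonal polynomials $C_{(k)}$ indexed by partitions with one part [8, Chapter 7]. With $(a)_k$ the rising factorial, they are determined by
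$$
\det(I-z\Lambda)^{-1/2}=\sum_{k\ge0}\frac{(\frac12)_k}{k!}C_{(k)}(\Lambda)z^k.\tag{3.1}
$$
Let $\xi\in\mathbb R^p$ and $\eta\in\mathbb R^q$ be independent standard normal vectors. The left side of (3.1) equals $\mathbb E\exp(z\eta'\Lambda\eta/2)$. Hence, for every $p\times q$ matrix $L$,
$$
\mathbb E(\xi'L\eta)^{2k}=4^k(\tfrac12)_k^2\,C_{(k)}(L'L),\qquad
\mathbb E(\theta'L\phi)^{2k}=\frac{(\frac12)_k^2}{(\frac p2)_k(\frac q2)_k}C_{(k)}(L'L),\tag{3.2}
$$
as in [1]. A hypergeometric function of matrix argument with numerator parameter $\frac12$ involves only these polynomials:
$$
{}_3F_2(a,b,\tfrac12;\tfrac p2,\tfrac q2;\Lambda)=\sum_{k\ge0}\frac{(a)_k(b)_k(\frac12)_k}{(\frac p2)_k(\frac q2)_k}\frac{C_{(k)}(\Lambda)}{k!}.
$$

For integers $j$, put $u_j(z)=|z|^\alpha(z/|z|)^{2j}$, with $u_j(0)=0$. For $j\ge0$, define
$$
\beta_j=\tfrac14\mathbb E|\Delta_Zu_j|^2,\qquad \nu_j=(2-\delta_{j0})\,m_2^2\left[\frac{(-\alpha/2)_j}{(1+\alpha/2)_j}\right]^2 .
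$$
The numbers $\beta_j$ depend only on $\alpha$ and the law of $|Z|$.

**Theorem 3.1.** *For every elliptical $(X,Y)$ and every $0<\alpha<2$,*
$$
\widetilde{\mathcal V}_\alpha^2(X,Y)=\frac1{m_pm_q}\sum_{j=0}^\infty(-1)^j\nu_j\beta_j\;{}_3F_2\big(-j,j,\tfrac12;\tfrac p2,\tfrac q2;\Lambda\big).\tag{3.3}
$$
*Each ${}_3F_2$ is a polynomial of absolute value at most $1$, and $\sum\nu_j\beta_j<\infty$. Thus the series converges absolutely and uniformly in $\Lambda$.*

*Proof.* The classical Fourier expansion of $|\cos\vartheta|^\alpha$ is $\sum_{j\in\mathbb Z}k_je^{2\mathrm ij\vartheta}$, where
$$
k_j=k_{-j}=(-1)^jm_2\frac{(-\alpha/2)_j}{(1+\alpha/2)_j},\qquad j\ge0.
$$
Therefore
$$
K(\vartheta):=\Delta_Z|\operatorname{Re}(e^{-\mathrm i\vartheta}\,\cdot\,)|^\alpha=\sum_{j\in\mathbb Z}k_je^{-2\mathrm ij\vartheta}\Delta_Zu_j .
$$
By (2.1) and rotation invariance, $4F(\cos\omega)=\mathbb E[K(\vartheta)K(\vartheta+\omega)]$ for every $\vartheta$. Average over $\vartheta$ and apply Parseval's identity. For $\omega=0$, Tonelli's theorem gives $\sum\nu_j\beta_j=F(1)<\infty$. Dominated convergence then gives
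$$
F(\cos\omega)=\sum_{j\ge0}\nu_j\beta_j\cos2j\omega .\tag{3.4}
$$
With $\rho=\cos\omega$, the Chebyshev polynomial $\cos2j\omega$ equals
$$
(-1)^j\sum_{k=0}^j\frac{(-j)_k(j)_k}{(\frac12)_k\,k!}\rho^{2k}.\tag{3.5}
$$
By (3.2), its expectation at $\rho=\theta'L\phi$ is $(-1)^j{}_3F_2(-j,j,\frac12;\frac p2,\frac q2;\Lambda)$. This proves the bound on the polynomials, and (2.3) yields (3.3). ∎

If $\mathbb E|Z|^{2\alpha}<\infty$, expansion of the square gives
$$
\beta_j=\mathbb E|Z_1-Z_2|^{2\alpha}-2\,\mathbb E\big|\mathbb E[u_j(Z_1-Z_2)\mid Z_1]\big|^2+\delta_{j0}(\mathbb E|Z_1-Z_2|^\alpha)^2 .
$$
The $\beta_j$ are then bounded, so the terms of (3.3) are $O(j^{-2-2\alpha})$. For instance, if $|Z|=1$ and $\alpha=1$, then $\beta_0=2-16/\pi^2$ and $\beta_j=2-32\pi^{-2}(4j^2-1)^{-2}$ for $j\ge1$.

On setting $\Lambda=I_p$ and using the Chu–Vandermonde identity, we obtain the denominator of the correlation:
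$$
\widetilde{\mathcal V}_\alpha^2(X,X)=\frac1{m_p^2}\sum_{j\ge0}(-1)^j\nu_j\beta_j\frac{(\frac p2-j)_j}{(\frac p2)_j}.
$$
For even $p$ this sum has only $p/2$ terms.

For scale mixtures there is also a series with nonnegative terms. Let $W_i$ be independent copies of $W$, write $W_{il}=W_i+W_l$, and let $\mu_\alpha=\mathbb E|\xi_1|^\alpha$. Define
$$
\gamma_0=\tfrac14\mathbb E\big(W_{12}^{\alpha/2}-W_{23}^{\alpha/2}+W_{34}^{\alpha/2}-W_{41}^{\alpha/2}\big)^2,
$$
$$
\gamma_k=\mathbb E\big[W_1(W_{12}^{\alpha-1}+W_{13}^{\alpha-1})-2W_1^{2k}(W_{12}W_{13})^{\alpha/2-k}\big],\qquad k\ge1 .
$$
The last integrand is nonnegative, by the arithmetic–geometric mean inequality.

**Corollary 3.2.** *For a normal scale mixture,*
$$
F(\rho)=\mu_\alpha^2\sum_{k\ge0}h_k\gamma_k\rho^{2k},\qquad h_k=\frac{(-\alpha/2)_k^2}{(\frac12)_k\,k!},\tag{3.6}
$$
*and*
$$
\widetilde{\mathcal V}_\alpha^2(X,Y)=\frac{\mu_\alpha^2}{m_pm_q}\sum_{k\ge0}\gamma_k\frac{(-\alpha/2)_k^2(\frac12)_k}{(\frac p2)_k(\frac q2)_k}\frac{C_{(k)}(\Lambda)}{k!}.\tag{3.7}
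$$

*Proof.* For standard normal variables $N_1,N_2$ with correlation $r$, Nabeya's formula [9] states that $\mathbb E|N_1N_2|^\alpha=\mu_\alpha^2\sum h_kr^{2k}$.

Condition on $W_1,\ldots,W_4$ in (2.1), and put $v_{il}=\sqrt{W_i}e_i-\sqrt{W_l}e_l\in\mathbb R^4$. The conditional covariance of $X_i-X_l$ and $Y_m-Y_n$ in the pair defining $F(\rho)$ is $\rho\,v_{il}'v_{mn}$. So the coefficient of $\mu_\alpha^2h_k\rho^{2k}$ is one quarter of the squared norm of the alternating sum of the tensors $|v|^{\alpha-2k}v^{\otimes2k}$, over $v=v_{12},v_{23},v_{34},v_{41}$.

For $k\ge1$, tensors with disjoint index pairs are orthogonal. Expanding the square and grouping terms by the shared index shows that the expected coefficient is $\gamma_k$. The case $k=0$ is immediate. Tonelli's theorem gives (3.6), and (3.7) follows from (2.3) and (3.2). ∎

When $W=1$, we have $\gamma_0=0$ and $\gamma_k=2^\alpha(1-2^{1-2k})$. For $\alpha=1$, formula (3.7) is then Theorem 3.1 of [1].

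We next remove the standardization. Let $\Lambda_{u,v}$ be the matrix in (1.2) with $\Sigma_X+u^{-1}I$ and $\Sigma_Y+v^{-1}I$ in place of $\Sigma_X$ and $\Sigma_Y$. On $(0,\infty)^2$ define the measure
$$
d\Pi=(uv)^{-1-\alpha/2}\det(I+u\Sigma_X)^{-1/2}\det(I+v\Sigma_Y)^{-1/2}\,du\,dv.
$$
Put $\sigma^2=\xi'\Sigma_X\xi$ and $\tau^2=\eta'\Sigma_Y\eta$, and set
$$
M_0=\mathbb E\sigma^\alpha\,\mathbb E\tau^\alpha,\qquad M_k=\frac{2^\alpha(\frac12)_k^2}{\Gamma(k-\alpha/2)^2}\int C_{(k)}(\Lambda_{u,v})\,d\Pi\quad(k\ge1).
$$

**Theorem 3.3.** *For every elliptical $(X,Y)$,*
$$
\mathcal V_\alpha^2(X,Y)=\frac1{\mu_\alpha^2}\sum_{j\ge0}(-1)^j\nu_j\beta_j\sum_{k=0}^j\frac{(-j)_k(j)_k}{(\frac12)_k\,k!}M_k,
$$
*with absolute convergence in $j$. For scale mixtures this equals $\sum h_k\gamma_kM_k$. For normal vectors it equals*
$$
\frac{4^\alpha}{\Gamma(-\alpha/2)^2}\int\Big[\det(I-\Lambda_{u,v})^{-1/2}-2\det(I-\tfrac14\Lambda_{u,v})^{-1/2}+1\Big]d\Pi .\tag{3.8}
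$$

*Proof.* By (2.2) and homogeneity, $\mathcal V_\alpha^2(X,Y)=\mu_\alpha^{-2}\mathbb E[(\sigma\tau)^\alpha F(\rho)]$, where $\rho=\xi'\Sigma_{XY}\eta/(\sigma\tau)$. For $k\ge1$, use the standard representation
$$
\sigma^{\alpha-2k}=\frac{2^{\alpha/2-k}}{\Gamma(k-\alpha/2)}\int_0^\infty u^{k-1-\alpha/2}e^{-u\sigma^2/2}du
$$
and its analogue for $\tau$. The weight $e^{-u\sigma^2/2}$ has mean $\det(I+u\Sigma_X)^{-1/2}$ and changes the covariance matrix of $\xi$ to $(I+u\Sigma_X)^{-1}$. Hence (3.2) gives $\mathbb E[(\sigma\tau)^\alpha\rho^{2k}]=M_k$.

The first two claims now follow from (3.4)–(3.6). For the third, sum under the integral by (3.1); all terms are nonnegative. ∎

The discussion in [1] asks for a form of the standard normal distance covariance that is suited to computation. Formula (3.8) is a double integral of elementary functions, whatever the dimensions.

## 4. Inequalities and limit theorems

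From now on $\alpha=1$. The terms of (3.3) oscillate, so monotonicity cannot be read from that series. Instead we differentiate in the correlation parameter, following the idea of Price's theorem [10] for normal variables. Write
$$
Q_\rho(x,y)=\frac{x^2+y^2-2\rho xy}{1-\rho^2}.
$$

**Proposition 4.1.** *For $|\rho|<1$,*
$$
F''(\rho)=\frac2{\pi\sqrt{1-\rho^2}}\,\mathbb E\min\{|Z_1|^2,\;Q_\rho(\operatorname{Re}Z_2,\operatorname{Re}Z_3)\}.\tag{4.1}
$$

*Proof.* Let $V$ be uniform on the circle of radius $r$. Put $V'=\operatorname{Re}V$ and $V''=\operatorname{Re}(e^{-\mathrm i\omega}V)$, with $\rho=\cos\omega$. This pair has characteristic function $J_0(r\sqrt a)$, where $a=s^2+t^2+2\rho st$. Its second derivative in $\rho$ is $s^2t^2r^2J_2(r\sqrt a)/a$.

The planar Fourier transform of $(r^2-|z|^2)_+$ at a point of norm $\sqrt a$ is $4\pi r^2J_2(r\sqrt a)/a$. Fourier inversion and a linear change of variables therefore give
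$$
\partial_\rho^2\,\mathbb E[g(V')h(V'')]=\frac1{4\pi\sqrt{1-\rho^2}}\iint g''(x)h''(y)\,(r^2-Q_\rho(x,y))_+\,dx\,dy
$$
for smooth $g,h$ of compact support. Since $V$ is bounded, this extends to all smooth $g,h$. Mollifying the absolute value, we obtain
$$
\partial_\rho^2\,\mathbb E|V'-x||V''-y|=\frac{(r^2-Q_\rho(x,y))_+}{\pi\sqrt{1-\rho^2}}.\tag{4.2}
$$

Condition on the radii $r_i=|Z_i|$, and expand (2.1) into sixteen products. Apart from the factor $1/(4\pi\sqrt{1-\rho^2})$, their second derivatives are as follows.

- Each of the four products with the same index pair $\{i,l\}$ contributes $\mathbb E|Z_i-Z_l|^2=r_i^2+r_l^2$, by (4.2) with $x=y=0$.
- For each $i$, the two products sharing only the index $i$ contribute $-2\mathbb E(r_i^2-Q_\rho)_+$. Here $Q_\rho$ is evaluated at the real parts of the two neighbours of $Z_i$.
- The other four products do not depend on $\rho$.

The sum is $2\sum_i\mathbb E\min(r_i^2,Q_\rho)$. The conditional expectation is even in $\rho$, so we may integrate twice from $0$ and remove the conditioning by Tonelli's theorem. Finally, $\min(r^2,Q)\le r\sqrt Q$, so the right side of (4.1) is finite and continuous. ∎

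**Proposition 4.2.** *On $[0,1)$ the function $F''$ is nondecreasing, and*
$$
0<F''(0)\le F''(\rho)\le F''(0)(1-\rho^2)^{-3/2}.
$$

*Proof.* Positivity is clear from (4.1). Condition on $R=|Z_1|$, $r=|Z_2|$ and $r'=|Z_3|$. Write $x=r\cos\vartheta$ and $y=r'\cos\vartheta'$, with independent uniform angles. Given $|x|$ and $|y|$, the variable $Q=Q_\rho(x,y)$ takes the two values
$$
Q_\pm=\frac{x^2+y^2\pm2\rho|xy|}{1-\rho^2}
$$
with equal probability. Jensen's inequality gives $\mathbb E\min(R^2,Q_\rho)\le(1-\rho^2)^{-1}\mathbb E\min(R^2,Q_0)$, which is the upper bound.

For monotonicity we may assume $R>0$ and $(r,r')\ne(0,0)$, so that $Q=R^2$ has probability zero. Since $(1-\rho^2)\partial_\rho Q=2\rho Q-2xy$, differentiation of (4.1) shows that it suffices to prove
$$
I:=\mathbb E[|xy|1_{\mathcal A}]\le\rho\,\mathbb E\Theta .\tag{4.3}
$$
Here $\mathcal A=\{Q_-<R^2\le Q_+\}$, and $\Theta$ is the average of the values at $Q_-$ and $Q_+$ of $\min(R^2,Q)+2Q1_{\{Q<R^2\}}$. We have
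$$
Q_-\ge\frac{2|xy|}{1+\rho},\qquad \Theta\ge\min(3Q_-,R^2),\qquad \Theta=\tfrac12(3Q_-+R^2)\ \text{ on }\mathcal A .
$$
If $\rho\ge\frac13$, then $\rho\Theta\ge2\rho Q_-\ge|xy|$ on $\mathcal A$, and (4.3) follows.

Let $\rho<\frac13$, and put $m=\min\{rr',(1+\rho)R^2/2\}$. On $\mathcal A$ we have $|xy|\le m$, so $x^2+y^2$ lies in a fixed interval of length $4\rho m$. The point $(r|\sin\vartheta|,r'|\sin\vartheta'|)$ thus lies in a quarter annulus of area at most $\pi\rho m$. In these coordinates $|xy|\,d\mathbb P$ is $4/\pi^2$ times Lebesgue measure on a rectangle. Consequently
$$
I\le4\rho m/\pi .
$$

On $\mathcal A$ we also have $R^2\le Q_+\le2Q_-$, whence $\Theta\ge R^2+Q_-/2$. It follows that, everywhere,
$$
(1+\rho)\Theta\ge2m\min(3|\cos\vartheta\cos\vartheta'|,1)+|xy|1_{\mathcal A}.
$$
The expectation of the minimum is at least
$$
\big[\mathbb E\min(\sqrt3|\cos\vartheta|,1)\big]^2=\Big[\frac2\pi(\sqrt3-\sqrt2+\arctan\sqrt2)\Big]^2>0.81^2>\frac2\pi .
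$$
Therefore $(1+\rho)\rho\,\mathbb E\Theta\ge4\rho m/\pi+\rho I\ge(1+\rho)I$, which is (4.3). ∎

Put $f(x)=\frac\pi2F(\sqrt x)$, $a_0=f(0)$ and $a_1=f'(0)$. Since $f'(x)=\frac\pi4\int_0^1F''(s\sqrt x)\,ds$, the function $f$ is strictly increasing and convex on $[0,1]$. Moreover,
$$
a_0+a_1x\le f(x)\le a_0+2a_1(1-\sqrt{1-x}).\tag{4.4}
$$
With $f_p=\mathbb Ef(\theta_1^2)$, formula (2.3) becomes
$$
\widetilde{\mathcal R}^2=\frac{\mathbb Ef(\theta_1^2\,\phi'\Lambda\phi)}{\sqrt{f_pf_q}}.\tag{4.5}
$$

Let $r_0=a_0/\sqrt{f_pf_q}$ be the value of (4.5) at $\Lambda=0$, and define
$$
\kappa_p=2p\Big(1-\mathbb E\sqrt{1-\theta_1^2}\Big).
$$
Expand the square root and use $p\,\mathbb E\theta_1^{2k}=(\frac32)_{k-1}/(\frac p2+1)_{k-1}$. This shows that $\kappa_p$ decreases from $\kappa_1=2$ to $1$, with $\kappa_p\le1+3/(p+2)$.

**Theorem 4.3.** *Fix any orthogonally invariant law of $S$ with $0<\mathbb E|S|<\infty$. Then $\widetilde{\mathcal R}^2$ is a symmetric convex function of the squared canonical correlations, and is strictly increasing in each of them. Furthermore,*
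$$
\frac{\mathrm{RV}}{\sqrt{\kappa_p\kappa_q}}\le\widetilde{\mathcal R}^2\le r_0+(1-r_0)\mathrm{RV}.\tag{4.6}
$$

*Proof.* The first assertions follow from (4.5) on diagonalizing $\Lambda$.

Let $z=\operatorname{tr}\Lambda/(pq)$, so that $z\le1/\max(p,q)$. By Jensen's inequality, the numerator of (4.5) is at least $f(z)$. By (4.4),
$$
zpf_p\le zpa_0+\kappa_pa_1z\le\kappa_pf(z).
$$
Multiplying this by its analogue for $q$ and taking square roots gives the lower bound.

Convexity gives $f(\theta_1^2y)\le(1-y)a_0+yf(\theta_1^2)$ for $0\le y\le1$. Hence the numerator of (4.5) is at most $a_0+(f_p-a_0)\operatorname{tr}\Lambda/q$. The same holds with $p$ and $q$ interchanged, so it is at most
$$
a_0+\mathrm{RV}\sqrt{(f_p-a_0)(f_q-a_0)}.
$$
By the Cauchy–Schwarz inequality, the square root is at most $\sqrt{f_pf_q}-a_0$. ∎

The upper bound is attained when $\Lambda=0$, and when $p=q$ and $\Lambda=I_p$.

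For a scale mixture, let $K(u,v)=\operatorname{Cov}(e^{-uW},e^{-vW})$. The alternating sum in $\gamma_0$ equals
$$
-\frac1{2\sqrt\pi}\int_0^\infty(e^{-uW_1}-e^{-uW_3})(e^{-uW_2}-e^{-uW_4})u^{-3/2}du.
$$
Squaring and taking expectations, we find that
$$
a_0=\gamma_0=\frac1{4\pi}\int_0^\infty\!\!\int_0^\infty K(u,v)^2(uv)^{-3/2}\,du\,dv.\tag{4.7}
$$
Thus $a_0>0$ unless $W$ is constant.

**Corollary 4.4.** *Fix the law of $W$, and let $n=\min(p,q)$. If $W$ is constant, then*
$$
\frac{n+2}{n+5}\,\mathrm{RV}\le\widetilde{\mathcal R}^2\le\mathrm{RV}.
$$
*Otherwise, for every $\Lambda$,*
$$
1-\widetilde{\mathcal R}^2\le\frac{f(1)-a_0}{n\,a_0}.
$$

*Proof.* The first claim is (4.6) with $r_0=0$. The second follows from $\widetilde{\mathcal R}^2\ge r_0$ and $f_p\le a_0+(f(1)-a_0)/p$. ∎

The first statement gives the correlation limit in [1, Theorem 4.2] with an explicit error bound, and without requiring $p=q$. The second shows that this limit fails for every non-normal scale mixture: there $\widetilde{\mathcal R}\to1$ as $n\to\infty$, even if $\Lambda=0$.

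## 5. The sharp lower bound for normal scale mixtures

**Theorem 5.1.** *For every normal scale mixture with finite first moments, and all $p,q\ge1$,*
$$
\widetilde{\mathcal R}^2\ge c_*\,\mathrm{RV}.
$$
*The constant $c_*$ cannot be increased.*

The proof associates an acute triangle with three independent copies of $W$, and rests on the following lemma. For a triangle with angles $A_1,A_2,A_3$, put
$$
d=\sum_i\Big(\sin A_i-\tan\frac{A_i}2\Big)-\sum_{\rm cyclic}\frac{\cos A_2\cos A_3}{\sin A_1}.
$$
Also define
$$
G(A)=2c_*\Big(A\cot A+\tan\frac A2-1\Big)-\sin A+\tan\frac A2 .
$$

**Lemma 5.2.** *In every acute triangle, $\sum_iG(A_i)\le0.92\,d$.*

*Proof.* We bound the left side by a polynomial, and then compare with the isosceles triangle having the same smallest angle.

*Step 1: $G^{(4)}\ge-1.3$ on $[0,\pi/2]$.* The partial fraction expansions of the tangent and cotangent give
$$
G^{(4)}(A)=-\sin A+24\sum_{n\ne0}\frac{\ell_n}{(A-n\pi)^5},\qquad \ell_n=2c_*n\pi-(4c_*+2)1_{\{n\text{ odd}\}}.
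$$
Here $24\ell_1<-4.5$, $24|\ell_{-1}|<244$ and $24|\ell_{\pm2}|<240$.

Since $2\pi-A\ge2(\pi-A)$, the terms $n=1,2$ together exceed $-96(3\pi/2)^{-5}>-0.042$. The term $n=-2$ exceeds $-0.025$. For $n\ge3$ we have $|\ell_n|\le5n$, $|\ell_{-n}|\le7n$ and $n\pi-A\ge5n\pi/6$. So the terms with $|n|\ge3$ have total absolute value at most
$$
24\big(5\cdot1.2^5+7\big)\pi^{-5}\sum_{n\ge3}n^{-4}<0.031.
$$
Finally, $\sin A+244(A+\pi)^{-5}<1.2$. To check this, cut the interval at $0.4$, $0.7$ and $1.05$, and bound each monotone summand by its larger endpoint value. The four bounds are below $1.19$, $1.09$, $1.16$ and $1.19$. This proves the claim.

*Step 2: a polynomial bound.* Direct substitution gives $G(0)=G(\pi/3)=G(\pi/2)=0$ and
$$
\lambda:=-\tfrac{9\pi}4G'(\pi/3)=0.5293\ldots
$$
Put $x=1-2A/\pi$, and apply Hermite interpolation at $x=0,\frac13,\frac13,1$. Since $1.3(\pi/2)^4/24<0.33$, Step 1 gives
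$$
G(A)\le x(1-x)\big[\lambda(x-\tfrac13)+0.33(x-\tfrac13)^2\big].
$$
The numbers $x_i=1-2A_i/\pi$ are positive and sum to $1$. Let $e_2,e_3$ be their elementary symmetric functions, and put
$$
U=e_2-9e_3\ge0,\qquad V=e_2(1-3e_2).
$$
Newton's identities give
$$
\sum x_i(1-x_i)(x_i-\tfrac13)=\tfrac13U,\qquad \sum x_i(1-x_i)(x_i-\tfrac13)^2=\tfrac23V-\tfrac19U.
$$
Hence
$$
\sum G(A_i)\le0.14\,U+0.22\,V.
$$

Let $A=A_1$ be the smallest angle, and write $A_{2},A_3=(\pi-A)/2\mp\tau$ with $\tau\ge0$. Then
$$
\tau\le\min\{A/2,(\pi-3A)/2\}\le\pi/8.
$$
Set $x=x_1$, $s=3A/\pi\le1$ and $y=2\tau/\pi$, and let the subscript $0$ denote values at $\tau=0$. We have
$$
U_0=\frac{2A}\pi(1-s)^2,\qquad V_0=(1-\tfrac s2)U_0,\qquad U=U_0+(9x-1)y^2.
$$
Also $V\le V_0+y^2$, because $e_2$ decreases by $y^2$ and $e\mapsto e-3e^2$ is $1$-Lipschitz on $[0,\frac13]$. Therefore
$$
\sum G(A_i)\le\frac{2A}\pi(1-s)^2(0.36-0.11s)+(1.26x+0.08)y^2.\tag{5.1}
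$$

*Step 3: a lower bound for $d$.* Put $\sigma=\sin(A/2)\le\frac12$ and $w=\cos\tau$. The addition formulas give
$$
\sin A_2+\sin A_3=2w\cos\tfrac A2,\qquad \tan\tfrac{A_2}2+\tan\tfrac{A_3}2=\frac{2\cos(A/2)}{\sigma+w},
$$
$$
\sum_{\rm cyclic}\frac{\cos A_2\cos A_3}{\sin A_1}=\frac{w^2-1+\sigma^2}{\sin A}+\sin A\cos A\Big(2-\frac{\cos A}{w^2-\sigma^2}\Big).
$$
Consequently $d=d_0+(1-w)\,\Xi/\sin A$, where
$$
d_0=\tfrac12(1-2\sigma)^2\tan\tfrac A2,
$$
$$
\Xi=(1+w)\Big(1+\frac{4\sigma^2(1-2\sigma^2)^2}{w^2-\sigma^2}\Big)-4\sigma(1-\sigma^2)-\frac{4\sigma(1-\sigma)}{\sigma+w}.
$$

We claim that $\Xi\ge0.47$. Since $(1+w)/(w^2-\sigma^2)\ge2/(1-\sigma^2)$, the first term of $\Xi$ is at least $1+w+\psi$, where
$$
\psi=\frac{8\sigma^2(1-2\sigma^2)^2}{1-\sigma^2}=8\Big(\frac1{1-\sigma^2}-1-4\sigma^4\Big)\ge8\sigma^2-24\sigma^4.
$$

If $\sigma\le\frac13$, then $w\ge\cos(A/2)>0.94$. Moreover,
$$
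4\sigma(1-\sigma^2)-\psi\le(4\sigma-8\sigma^2)+4\sigma^3(6\sigma-1)\le\tfrac12+\tfrac4{27},
$$
and $4\sigma(1-\sigma)\le0.8(\sigma+0.94)$. Thus $\Xi\ge0.49$.

If $\sigma\ge\frac13$, use $w\ge\sin(3A/2)=3\sigma-4\sigma^3$ to obtain
$$
\Xi\ge\psi-\frac{\sigma^2}{1+\sigma}\ge\psi-\tfrac34\sigma^2.
$$
The last expression is concave in $\sigma^2\in[\frac19,\frac14]$. Its endpoint values are $\frac{49}{81}-\frac1{12}$ and $\frac23-\frac3{16}$, both greater than $0.47$. This proves the claim.

*Step 4: comparison.* The function
$$
\frac{1-2\sigma}{1-s}=\frac\pi3\int_0^1\cos\Big(\frac\pi6\big(s+(1-s)t\big)\Big)dt
$$
is concave in $s\in[0,1]$. It equals $1$ at $s=0$ and exceeds $0.9$ at $s=1$, so it is at least $1-0.1s$. Hence
$$
0.92\,d_0\ge0.23A(1-s)^2(1-0.2s),
$$
which dominates the first term of (5.1).

Next, $1-w\ge0.49\tau^2$ for $\tau\le\pi/8$. By Step 3,
$$
0.92(d-d_0)\ge0.52\,y^2/\sin A.
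$$
The tangent line at $x=\frac12$ gives $\sin A=\cos(\pi x/2)\le1.111(1.137-x)$. Therefore
$$
(1.26x+0.08)\sin A\le1.4(x+0.064)(1.137-x)<0.51.
$$
Thus $0.92(d-d_0)$ dominates the second term of (5.1). ∎

*Proof of Theorem 5.1.* Put $B_l=W_1/W_{1l}$ for $l=2,3$, and $t=\sqrt{B_2B_3}$. By (3.6), $f(x)=\sum a_kx^k$, where
$$
a_k=2h_k\,\mathbb E[W_1(1-t^{2k-1})]\quad(k\ge1),
$$
$$
H(\rho):=\sum_{k\ge0}h_k\rho^{2k}=\sqrt{1-\rho^2}+\rho\arcsin\rho .
$$
Define
$$
b=\mathbb E\frac{W_1W_2}{W_{12}},\qquad D=a_1-b,\qquad \delta=c_*\sum_{k\ge1}a_k-a_1 .
$$
These are finite, because $f(1)<\infty$ and $\mathbb E\sqrt W<\infty$. We establish three estimates.

First, for $n\ge1$ we have $t^n\le\frac12(B_2^n+B_3^n)$, and so
$$
\mathbb E[W_1(1-t^n)]\ge\mathbb E\Big[\frac{W_1W_2}{W_{12}}\sum_{i=0}^{n-1}B_2^i\Big]\ge2(1-2^{-n})b.
$$
The last step uses convexity and the exchange of $W_1$ with $W_2$, which replaces $B_2$ by $1-B_2$. Thus
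$$
a_k\ge g_kb,\qquad g_k=4h_k(1-2^{1-2k}),\quad k\ge1.\tag{5.2}
$$

Second, $D=\mathbb E[W_1\operatorname{Var}(\sqrt{B_2}\mid W_1)]$. Writing $W_{12}^{-1/2}$ as a Laplace integral gives
$$
D=\frac1\pi\int_0^\infty\!\!\int_0^\infty K(u,v)\,\mathbb E\big[W^2e^{-(u+v)W}\big](uv)^{-1/2}\,du\,dv.
$$
By (4.7) and the Cauchy–Schwarz inequality,
$$
D^2\le\frac{4a_0}\pi\,\Gamma(\tfrac32)^2\,\mathbb E\frac{W_1^2W_2^2}{W_{12}^3}\le\frac{a_0b}4 .\tag{5.3}
$$

Third, consider the acute triangle in $\mathbb R^3$ with vertices $\sqrt{W_i}e_i$, $i=1,2,3$. Let $A_i$ be its angles and $J$ twice its area. Then $t=\cos A_1$ and $W_i=J\cot A_i$. Using $H(\cos A)=\sin A+(\frac\pi2-A)\cos A$, we obtain
$$
W_1(1-t)=J\Big(\sin A_1-\tan\frac{A_1}2\Big),\qquad \frac{W_2W_3}{W_{23}}=J\,\frac{\cos A_2\cos A_3}{\sin A_1},
$$
$$
W_1\sum_{k\ge1}h_k(1-t^{2k-1})=J\Big(A_1\cot A_1+\tan\frac{A_1}2-1\Big).
$$
By exchangeability, $3D=\mathbb E[Jd]$ and $3\delta=\mathbb E[J\sum G(A_i)]$. Lemma 5.2 and (5.3) now yield
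$$
\delta\le0.92\,D\le0.46\sqrt{a_0b}.\tag{5.4}
$$

As in the proof of Theorem 4.3, it suffices to show that
$$
f(z)\ge c_*z\,pf_p\qquad\text{for every }p\ge1\text{ and }0\le z\le1/p.\tag{5.5}
$$

Suppose that $p=1$. Put
$$
g(z)=\sum_{k\ge2}g_kz^k=4\big[H(\sqrt z)-2H(\sqrt z/2)+1\big]-z.
$$
Then $g_2=\frac7{48}$, $g(1)=c_*^{-1}-1$ and $g'(1)=\frac{2\pi}3-1$. We claim that
$$
(1-c_*z)g(z)\ge0.053z^2\qquad(0\le z\le1).
$$
For $z\le0.8$, this follows from $g(z)\ge g_2z^2$. For $z\ge0.8$, the convex function $g(z)/z^2$ lies above its tangent at $1$, and hence above $0.2605-0.5733(1-z)$. The product of this linear function with $1-c_*z$ is concave, and exceeds $0.053$ at $z=0.8$ and $z=1$.

By (5.2), (5.4) and the arithmetic–geometric mean inequality,
$$
f(z)-c_*zf(1)\ge(1-c_*z)a_0+bg(z)-\delta z\ge\big(2\sqrt{0.053}-0.46\big)z\sqrt{a_0b}\ge0.
$$

Suppose that $p\ge2$. Since $p\,\mathbb E\theta_1^{2k}\le\frac34$ for $k\ge2$,
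$$
c_*pf_p\le c_*pa_0+c_*\Big(a_1+\tfrac34\sum_{k\ge2}a_k\Big)\le c_*pa_0+a_1+\tfrac34\delta .
$$
Using $zp\le1$, we conclude that
$$
f(z)-c_*zpf_p\ge(1-c_*)a_0+\tfrac7{48}bz^2-0.345\,z\sqrt{a_0b}\ge0,
$$
because $2\sqrt{7(1-c_*)/48}>0.347$. This proves (5.5).

Finally, for the bivariate normal distribution, $\widetilde{\mathcal R}^2/\rho^2\to1/(1+g(1))=c_*$ as $\rho\to0$, as in [12]. So the constant is best possible. ∎

## 6. Discussion

The exact calculation of [1] extends to the whole elliptical class, to all exponents $0<\alpha<2$, and to the standard distance covariance. For $\alpha=1$, monotonicity, convexity and the bounds (4.6) also hold throughout that class. Theorem 5.1 shows that the bivariate normal inequality $\widetilde{\mathcal R}\ge\sqrt{c_*}\,|\rho|$, with $\sqrt{c_*}=0.8906\ldots$, remains valid with the same constant for all normal scale mixtures with finite means. These include the $t$ distributions with more than one degree of freedom.

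One statement is left incomplete. We conjecture that $\widetilde{\mathcal R}^2\ge c_*\mathrm{RV}$ for every elliptical distribution. Besides the scale mixtures, Theorem 4.3 proves this for all elliptical distributions with $\min(p,q)\ge4$, since
$$
\kappa_4=8\Big(1-\frac8{3\pi}\Big)<1.21<\frac1{c_*}.
$$
More generally, it does so whenever $\kappa_p\kappa_q\le c_*^{-2}$. For elliptical laws that are not scale mixtures, in the remaining dimensions, we have proved only the constant $(\kappa_p\kappa_q)^{-1/2}\ge\frac12$.
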